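\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}

\title[Frobenius' theorem for semisimple Hopf algebras]
{Frobenius' theorem for semisimple Hopf algebras: the square-free case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shimizu asked whether the $m$-th Frobenius--Schur indicator $\nu_m(H)$ of the regular representation of a semisimple complex Hopf algebra $H$ is divisible by $m$ whenever $m$ divides $\dim H$. For group algebras this is a theorem of Frobenius. Given a prime $p$, we prove that the $p$-part of $\gcd(m,\dim H)$ divides $\nu_m(H)$ in two cases: (I)~the $p$-part of the exponent of $H$ divides $m$; (II)~$p^2$ does not divide $\gcd(m,\dim H)$. So the answer is affirmative for every $H$ when $m$ is square-free, and for every $m$ when the exponent is cube-free. The general question is not settled here. The second case is the harder one, and it fails for quasi-Hopf algebras. Its proof also gives Kashina's exponent conjecture for cube-free exponents.
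\end{abstract}

\maketitle

\section{Introduction}

Traces of cyclic permutations have been a source of arithmetic information on Hopf algebras since the work of Kashina, Sommerh\"auser and Zhu \cite{KSZ}; see \cite{GLL} for a recent application. This paper is concerned with the divisibility of such traces.

\subsection{Background and aim}
Throughout, $H$ is a finite-dimensional semisimple Hopf algebra over $\C$. Linchenko and Montgomery \cite{LM} attached to each $H$-module $V$ its Frobenius--Schur indicators $\nu_m(V)$, $m\ge1$. For the regular representation of a finite group $G$ one has
\[
\nu_m(\C G)=\#\{g\in G\mid g^m=1\},
\]
and Frobenius \cite{F} proved that this number is a multiple of $m$ if $m$ divides $|G|$. Shimizu \cite[Sections 1 and 6]{Sh} asked whether $\nu_m(H)$ is likewise divisible by $m$ for every divisor $m$ of $\dim H$. He supported this with computations and partial results for group-theoretical Hopf algebras. For an arbitrary $H$, the following is available.

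\begin{theorem}\label{thm:known}
Let $p$ be a prime dividing $\dim H$. Then $\nu_p(H)$ is divisible
\begin{itemize}
\item[(i)] by $2$, if $p=2$;
\item[(ii)] by $\sqrt p$, if $p$ is odd.
\end{itemize}
\end{theorem}

Part (i) holds since $\nu_2(H)$ is the trace of the antipode, which is an involution. Part (ii) combines two facts. The congruence used in \cite[Section 3.4]{KSZ} to prove Cauchy's theorem shows that $\nu_p(H)$ lies in the prime of $\Z[e^{2\pi i/p}]$ above $p$. The Galois symmetry of Sommerh\"auser and Zhu \cite{SZ} places it in the quadratic subfield.

The bound in (ii) is optimal for semisimple quasi-Hopf algebras; see Example \ref{ex:cyclic}. Our aim is to obtain the missing factor $\sqrt p$ for Hopf algebras, with no assumption on their structure.

\subsection{Basics on indicators}
Let $h^{[m]}=h_{(1)}\cdots h_{(m)}$ be the $m$-th Sweedler power of $h\in H$, and let $\Lambda$ be the integral in $H$ with $\varepsilon(\Lambda)=1$. Then $\nu_m(V)$ is the trace of $\Lambda^{[m]}$ on $V$. It is a sum of $m$-th roots of unity \cite{KSZ}. Divisibility always refers to the ring of algebraic integers.

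The \emph{exponent} $\exp H$ is the least $m\ge1$ such that $h^{[m]}=\varepsilon(h)1$ for all $h$. We write
\[
n=\dim H,\qquad N=\exp H,
\]
and we let $a_p$ denote the largest power of $p$ dividing a positive integer $a$. Etingof and Gelaki \cite{EG} proved that $N\mid n^3$. Kashina conjectured that $N\mid n$ (see \cite[Conjecture 4.6]{EG}); for the group-theoretical case see Li \cite{Li}.

\subsection{The main result}

\begin{theorem}\label{thm:summary}
Let $m\ge1$, and let $p$ be a prime. Then $\gcd(m,n)_p$ divides $\nu_m(H)$, if
\begin{itemize}
\item[(I)] \textup{(Theorem \ref{thm:I})} $N_p$ divides $m$, or
\item[(II)] \textup{(Theorem \ref{thm:II})} $p^2$ does not divide $\gcd(m,n)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(1)] Every square-free divisor $m$ of $\dim H$ divides $\nu_m(H)$.
\item[(2)] Suppose that $\exp H$ is cube-free. Then every divisor $m$ of $\dim H$ divides $\nu_m(H)$, and $\exp H$ divides $\dim H$.
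\end{itemize}
\end{corollary}

This is a partial answer to Shimizu's question. Remark \ref{rem:open} says which cases are left.

\subsection{The method}
We work in the Grothendieck ring $K$ of the Drinfeld double $D(H)$. The generalized indicators of Ng and Schauenburg \cite{NS2} give a sequence of matrix representations of $K$ with algebraic integer entries. These are linked by a congruence modulo $p$ (Lemma \ref{lem:frob}), a matrix version of the one in \cite{KSZ}. Together with the congruence subgroup theorem, it shows that certain elements of $K\otimes\bar\Q$ have no $p$ in their denominators. This settles Case (I). The argument corresponds to the character-theoretic proof of Frobenius' theorem, for which see \cite[Chapter 11]{Se}.

\subsection{The core of the proof}
Section \ref{sec:core} treats Case (II). For an odd prime $p\mid N$ we construct an element of $K[1/p]$ from the twists of the simple $D(H)$-modules. If this element has a denominator, then the socle of $K/pK$ yields the missing factor $\sqrt p$ (Proposition \ref{prop:gain}). If it had none, it would be a virtual module with exactly three simple constituents. One of these would be non-trivial and have both $H$-invariants and $H^*$-invariants, contradicting the uniqueness of the integral (Proposition \ref{prop:norm}). This use of virtual modules of small norm is borrowed from the Brauer--Suzuki theory of exceptional characters \cite[Chapter 7]{I}.

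\section{Congruences in the Drinfeld double}

\subsection{Basics on modular data}
The category $\mathcal Z=\Rep D(H)$ is the center of $\Rep H$. With the usual dimensions it is a modular category; see \cite{BK, Mu, SZ} for the facts recalled here. Let $X_0=1,X_1,\dots,X_r$ be its simple objects, with dimensions $d_j$, twists $\theta_j$ and duals $X_{j^*}$. They form a basis of the commutative ring $K$. Matrices act on $K\otimes\C$ with respect to this basis, and $\langle\ ,\ \rangle$ is the Hermitian form for which it is orthonormal.

Let $S$ be the normalized $S$-matrix, and let $T=\operatorname{diag}(\theta_j)$. The matrix $S$ is symmetric and unitary, and $S_{0j}=d_j/n$. Its square is the permutation $j\mapsto j^*$, which commutes with $T$, and $(ST)^3=S^2$. The order of $T$ is $N$ by \cite{EG}. It follows that
\[
U:=S^{-1}TS=STS^{-1}
\]
is symmetric and unitary, and that
\begin{equation}\label{eq:ST}
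ST=T^{-1}U^{-1}.
\end{equation}

By the Verlinde formula, the maps $\chi_j:X_i\mapsto S_{ij}/S_{0j}$ are precisely the ring homomorphisms $K\to\C$. Here $\chi_0$ is the dimension, also denoted by $d$. For $x\in K\otimes\C$, let $M_x$ be the matrix of multiplication by $x$, and put $D_x=\operatorname{diag}(\chi_j(x))$. Then
\begin{equation}\label{eq:verlinde}
M_x=S^{-1}D_xS,\qquad
\langle x,y\rangle=\sum_j\frac{d_j^2}{n^2}\,\chi_j(x)\overline{\chi_j(y)}.
\end{equation}
The regular element $R=\sum_jd_jX_j$ satisfies $\chi_j(R)=n^2\delta_{0j}$, so $xR=d(x)R$ for all $x$. We let $w$ be the element determined by
\[
\chi_j(w)=\theta_j,\qquad 0\le j\le r.
\]
Thus $M_w=U$.

Each $\sigma\in\Gal(\bar\Q/\Q)$ determines a permutation $\hat\sigma$ of the indices by $\sigma\circ\chi_j=\chi_{\hat\sigma j}$ on $K$. Letting $\sigma$ act on coefficients, we have
\begin{equation}\label{eq:galois}
\chi_{\hat\sigma j}(\sigma x)=\sigma(\chi_j(x)),\qquad x\in K\otimes\bar\Q.
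\end{equation}
Since $\sum_i\chi_j(X_iX_{i^*})=n^2/d_j^2$ is rational, we also have $d_{\hat\sigma j}=d_j$.

\begin{theorem}[\cite{SZ}; see also {\cite[Theorem 6.7]{NS2}, \cite[Theorem II]{DLN}}]\label{thm:congruence}
\leavevmode
\begin{itemize}
\item[(1)] The representation of $\mathrm{SL}_2(\Z)$ given by
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto S$ and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto T$
factors through $\mathrm{SL}_2(\Z/N)$.
\item[(2)] $\theta_{\hat\sigma j}=\sigma^2(\theta_j)$ for all $\sigma$ and $j$.
\end{itemize}
\end{theorem}

The matrix $U$ is the image of $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$. Hence Part (1) gives
\begin{equation}\label{eq:commute}
T^aU^b=U^bT^a\qquad\text{whenever } N\mid ab.
\end{equation}

\subsection{Generalized indicators}
We need the following results of Ng and Schauenburg.

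\begin{theorem}[{\cite[Sections 2 and 5]{NS2}}]\label{thm:NS}
Let $\mathcal A$ be a spherical fusion category, let $Y$ be a simple object of its center, and let $V\in\mathcal A$. For each $m\ge1$ there is an operator $E_m$ on $\Hom_{\mathcal A}(Y,V^{\otimes m})$ with $E_m^m=\theta_Y^{-1}\mathrm{id}$. The traces $\nu_m^Y(V):=\Tr E_m$ satisfy:
\begin{itemize}
\item[(1)] $\Tr(E_{am}^{\,a})=\nu_m^Y(V^{\otimes a})$ for $a\ge1$;
\item[(2)] $\nu_m^Y(V)=\sum_{Y'}S_{YY'}\,\theta_{Y'}^m\dim\Hom_{\mathcal A}(Y',V)$, where $Y'$ runs over the simple objects of the center, and $S$ is its normalized $S$-matrix.
\end{itemize}
If $Y$ is the unit object, then $\nu^Y_m(V)=\nu_m(V)$.
\end{theorem}

Take $\mathcal A=\Rep H$, $Y=1$ and $V=H$. By \eqref{eq:verlinde} we obtain
\begin{equation}\label{eq:nu}
\nu_m(H)=\frac1n\sum_jd_j^2\theta_j^m=n\langle w^m,1\rangle .
\end{equation}

For $m\ge1$ and $x\in K\otimes\C$, define
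\[
A_m(x):=ST^mM_xT^{-m}S^{-1}=U^mD_xU^{-m}.
\]
Each $A_m$ is an algebra homomorphism. Since $U$ commutes with $M_x$, we see from \eqref{eq:ST} that
\begin{equation}\label{eq:A1}
A_1(x)=T^{-1}M_xT.
\end{equation}

Now take $\mathcal A=\mathcal Z$. Its center is $\mathcal Z\boxtimes\mathcal Z^{\mathrm{rev}}$, where the second factor has the reversed braiding, and the forgetful functor is the tensor product \cite{Mu}. For $V\in\mathcal Z$, Theorem \ref{thm:NS} (2) becomes
\begin{equation}\label{eq:entries}
\nu_m^{X_i\boxtimes X_j}(V)=\sum_{a,b}S_{ia}\overline{S_{jb}}\,\theta_a^m\theta_b^{-m}\dim\Hom(X_a\otimes X_b,V)=A_m(V)_{ij^*}.
\end{equation}

\subsection{A congruence modulo $p$}\label{subsec:modp}
Fix a prime $p$ and a valuation $v$ of $\bar\Q$ with $v(p)=1$. Let $\cO$ be its valuation ring, with maximal ideal $\fm$, and put $K_{\cO}=K\otimes\cO$. For $x\in K\otimes\bar\Q$, let $v(x)$ be the least valuation of a coefficient of $x$.

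\begin{lemma}\label{lem:frob}
Let $x\in K_{\cO}$ and $m\ge1$. Then $A_m(x)$ has entries in $\cO$, and
\[
\big(A_{pm}(x)_{ij}\big)^p\equiv A_m(x^p)_{ij}\pmod{\fm}\qquad\text{for all } i,j.
\]
\end{lemma}

\begin{proof}
Suppose first that $x$ is a simple object. By \eqref{eq:entries}, the entries are traces of operators of finite order, so they are algebraic integers. Such an operator $E$ satisfies $(\Tr E)^p\equiv\Tr(E^p)$ modulo $p$. Hence the congruence follows from Theorem \ref{thm:NS} (1).

For $x=\sum_lx_lX_l$ we have $x^p\equiv\sum_lx_l^pX_l^p$ modulo $pK_{\cO}$, because $K$ is commutative. The general case follows.
\end{proof}

Write $N=N_pN'$. Call a power $Q>1$ of $p$ \emph{admissible} if $N_p\mid Q$ and $Q\equiv1\pmod{N'}$. Admissible powers exist, and their powers are again admissible. They are all congruent modulo $N$. The root of unity $\theta_j^Q$ is the prime-to-$p$ part of $\theta_j$, so $T^Q\equiv T$ modulo $\fm$. Iterating Lemma \ref{lem:frob}, we obtain
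\begin{equation}\label{eq:iterate}
\big(A_Q(x)_{ij}\big)^Q\equiv A_1(x^Q)_{ij}\pmod{\fm},\qquad x\in K_{\cO}.
\end{equation}

\begin{prop}\label{prop:local}
Let $x\in K\otimes\bar\Q$. Suppose that each $\chi_j(x)$ lies in $\cO$ and depends only on the prime-to-$p$ part of $\theta_j$. Then $x\in K_{\cO}$.
\end{prop}

\begin{proof}
Assume the contrary, and choose $c\in\fm$ such that $y=cx$ has $v(y)=0$. All powers of $x$ lie in the finitely generated $\cO$-module of elements whose values under the $\chi_j$ belong to $\cO$. Hence $v(y^Q)>0$ for a sufficiently large admissible $Q$. By \eqref{eq:iterate}, we have $A_Q(y)\equiv0$ modulo $\fm$.

By the hypothesis, $M_y$ is a polynomial in $U^Q$. It commutes with $T^{Q-1}$ by \eqref{eq:commute}. Therefore
\[
A_Q(y)=A_1(y)=T^{-1}M_yT.
\]
So $M_y\equiv0$ modulo $\fm$. This contradicts $v(y)=0$, since $y=M_y1$.
\end{proof}

\subsection{Indices divisible by the $p$-part of the exponent}

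\begin{theorem}\label{thm:I}
If $N_p\mid m$, then $n_p$ divides $\nu_m(H)$.
\end{theorem}

\begin{proof}
We have $\theta_j^m=(\theta_j^Q)^m$ for admissible $Q$. Proposition \ref{prop:local} gives $w^m\in K_{\cO}$, and then \eqref{eq:nu} gives $v(\nu_m(H))\ge v(n)$. This holds for every $v$ above $p$.
\end{proof}

\section{Prime divisors of the indicators}\label{sec:core}

We keep the notation of Section \ref{subsec:modp}.

\subsection{Preliminary results}
The double $D(H)$ is the product of its Hopf subalgebras $H$ and $H^{*\mathrm{cop}}$. Let
\[
L=\sum_jL_jX_j,\qquad L'=\sum_jL'_jX_j
\]
be the classes of the $D(H)$-modules induced from the trivial modules of these two subalgebras. Thus $L_j$ and $L_j'$ are the dimensions of the corresponding spaces of invariants in $X_j$. In particular, $L_0=L_0'=1$ and $0\le L_j,L'_j\le d_j$.

\begin{lemma}\label{lem:L}
\begin{itemize}
\item[(1)] $UL=L$ and $UL'=L'$.
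\item[(2)] $L_jL_j'=0$ for all $j\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply Theorem \ref{thm:NS} with $\mathcal A=\Rep H$, $m=1$ and $V$ trivial. Since $E_1=\theta_Y^{-1}\mathrm{id}$, it gives $T^{-1}L=STL$. By \eqref{eq:ST}, this means $UL=L$.

Up to reversing the braiding, $\mathcal Z$ is also the center of $\Rep H^{*\mathrm{cop}}$, with restriction as the forgetful functor. Reversal replaces $U$ by $\bar U=U^{-1}$. So the same argument applies to $L'$.

(2) The module with class $L'$ restricts to the regular $H$-module. By Frobenius reciprocity and the uniqueness of the integral,
\[
\sum_jL_jL_j'=\dim\Hom_H(\C,H)=1.
\]
The term $j=0$ already contributes $1$.
\end{proof}

\begin{lemma}\label{lem:socle}
Let $x\in K\setminus pK$, and suppose that $M_x$ is a polynomial in $U^{N'}$. Then $R\in xK+pK$.
\end{lemma}

\begin{proof}
The commutative $\mathbb F_p$-algebra $\bar K=K/pK$ is Frobenius. Indeed, the bases $(X_j)$ and $(X_{j^*})$ are dual for the form which takes the coefficient of $1$ in a product. Let $\bar e$ be the primitive idempotent of $\bar K$ with $d(\bar e)=1$, and lift it to $e\in K$.

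The local Frobenius algebra $\bar e\bar K$ has a unique minimal ideal. The image of $R$ is non-zero, lies in $\bar e\bar K$, and spans an ideal. Hence it belongs to every non-zero ideal of $\bar e\bar K$. It thus suffices to show that $xe\notin pK$.

The matrix $A_Q(e)$ is the same for all admissible $Q$, and the residues of its entries lie in a finite field. Choose $Q$ so that the $Q$-th power map fixes them. Since $e^Q\equiv e$ modulo $pK$, formulas \eqref{eq:iterate} and \eqref{eq:A1} give
\[
U^QD_eU^{-Q}=A_Q(e)\equiv T^{-1}M_eT\equiv T^{-Q}M_eT^Q\pmod{\fm}.
\]
Assume $xe\in pK$, and multiply this congruence by $M_x$. The matrix $M_x$ commutes with $U^Q$, and also with $T^Q$ by \eqref{eq:commute}. We obtain
\[
U^QM_xD_eU^{-Q}\equiv T^{-Q}M_{xe}T^Q\equiv0\pmod{\fm}.
\]
The matrices $U^{\pm Q}$ have entries in $\cO$, by Proposition \ref{prop:local} applied to $w^{\pm Q}$. So $M_xD_e\equiv0$. Applying this to the vector $1$ gives $d(e)x\equiv0$. Since $d(e)\equiv1$ modulo $p$, this contradicts $x\notin pK$.
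\end{proof}

\subsection{Virtual modules of small norm}\label{subsec:small}
In this subsection $p$ is an odd prime dividing $N$. It then divides $n$, since $N\mid n^3$.

Put $\tau_j=\theta_j^{N/p}$. These are $p$-th roots of unity, not all equal to $1$. Fix $\zeta\ne1$ among them. The prime ideal $\fp$ of $\Z[\zeta+\zeta^{-1}]$ above $p$ is generated by
\[
\pi=2-\zeta-\zeta^{-1},
\]
and $\fp^{(p-1)/2}=(p)$. For $a\in\mathbb F_p^\times$, let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\Q(\zeta)$. Given $\alpha\in\fp$, define $x(\alpha)\in K\otimes\bar\Q$ by
\[
\chi_j(x(\alpha))=
\begin{cases}
\sigma_a(\alpha)&\text{if }\tau_j=\zeta^{a^2}\text{ with }a\in\mathbb F_p^\times,\\
0&\text{if there is no such }a.
\end{cases}
\]
This is well defined because $\alpha$ is real. The map $\alpha\mapsto x(\alpha)$ is additive and multiplicative. Each $x(\alpha)$ is a polynomial in $w^{N/p}$, and $d(x(\alpha))=0$ since $\tau_0=1$.

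\begin{lemma}\label{lem:rational}
$x(\alpha)\in K[1/p]$ for all $\alpha\in\fp$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:congruence} (2) shows that $\chi_{\hat\sigma j}(x(\alpha))=\sigma(\chi_j(x(\alpha)))$ for all $\sigma$ and $j$. By \eqref{eq:galois}, the coefficients of $x(\alpha)$ are rational. For a prime $q\ne p$, the root $\tau_j$ depends only on the prime-to-$q$ part of $\theta_j$. Hence the coefficients are $q$-integral, by Proposition \ref{prop:local} for the prime $q$.
\end{proof}

\begin{prop}\label{prop:norm}
$x(\pi)\notin K$.
\end{prop}

\begin{proof}
Assume that $x=x(\pi)$ lies in $K$. Let $\mu>0$ be the sum of $d_j^2/n^2$ over those $j$ with $\tau_j=\zeta$. By Theorem \ref{thm:congruence} (2), the sum over those $j$ with $\tau_j=\zeta^{a^2}$ is also $\mu$, for each $a\in\mathbb F_p^\times$. So \eqref{eq:verlinde} gives
\begin{align*}
c:=\langle x,1\rangle&=\frac\mu2\sum_{a\in\mathbb F_p}(2-\zeta^a-\zeta^{-a})=\mu p,\\
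\langle x,x\rangle&=\frac\mu2\sum_{a\in\mathbb F_p}(2-\zeta^a-\zeta^{-a})^2=3\mu p=3c.
\end{align*}
Since $\sum_jd_j^2=n^2$ and $\tau_0=1$, we have $\mu(p-1)/2<1$. Hence $0<c<2p/(p-1)\le3$, and the integer $c$ is $1$ or $2$.

The element $y=c\cdot1-x$ of $K$ is orthogonal to $1$. In both cases it has $\langle y,y\rangle=3c-c^2=2$, and $d(y)=c>0$. Therefore
\[
y=X_k\pm X_l
\]
for two distinct non-zero indices $k,l$.

We have $x=f(U)1$ for a polynomial $f$ with $f(1)=0$. Since $U$ is unitary and fixes $L$, this implies $\langle x,L\rangle=0$, that is,
\[
L_k\pm L_l=c.
\]
If the sign is negative, then $L_k\ge c>0$. If it is positive, then $d_k+d_l=c\le2$, so $c=2$ and $d_k=d_l=1$. In this case $L_k,L_l\le1$, which forces $L_k=1$.

Thus $L_k>0$. The same reasoning gives $L'_k>0$, contradicting Lemma \ref{lem:L} (2).
\end{proof}

\begin{prop}\label{prop:gain}
If $m\ge1$ is divisible by $p$, then $v(nw^m)>1/2$.
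\end{prop}

\begin{proof}
Let $s$ be the least integer such that $p^sx(\fp)\subset K$. It exists by Lemma \ref{lem:rational}, and $s\ge1$ by Proposition \ref{prop:norm}. Choose $\alpha\in\fp$ such that $x=p^sx(\alpha)$ is not in $pK$. Since $N'$ divides $N/p$, Lemma \ref{lem:socle} provides $y,z\in K$ with
\begin{equation}\label{eq:R}
R=xy+pz.
\end{equation}

We claim that $z^p\in pK$. From $xR=0$ and $R^2=n^2R$ we get
\[
z^p=\frac{n^{2p-2}}{p^p}\,R-p^{(s-1)p}\,x(\alpha^p)\,y^p .
\]
The first term lies in $p^{p-2}K\subset pK$. For the second, note that $\alpha^p\in\fp^p=p^2\fp$, so $x(\alpha^p)\in p^{2-s}K$. The claim follows since
\[
(s-1)p+2-s=(s-1)(p-1)+1\ge1.
\]
By Lemma \ref{lem:frob}, the entries of $A_m(z)$ therefore lie in $\fm$.

The matrix $D_x$ is a polynomial in $T^{N/p}$. It commutes with $U^m$ by \eqref{eq:commute}, so $A_m(x)=D_x$. Its entries are $0$ or $p^s\sigma_a(\alpha)$, and lie in $p\fm$. Applying $A_m$ to \eqref{eq:R}, we conclude that $A_m(R)$ has entries in $p\fm$.

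On the other hand, $A_m(R)_{ij}=n^2(U^m)_{i0}(U^{-m})_{j0}$, as $U$ is symmetric. The two columns appearing here are $w^m$ and $w^{-m}$. Hence
\begin{equation}\label{eq:sum}
v(nw^m)+v(nw^{-m})>1.
\end{equation}

It remains to show that the two terms are equal. Let $Q$ be admissible, and put $u=w^{m(1-Q)}$. By Proposition \ref{prop:local}, $w^Q$ is a unit of $K_{\cO}$, so $v(w^{\pm m})=v(u^{\pm1})$. The numbers $\chi_j(u)=\theta_j^{m(1-Q)}$ lie in the cyclotomic field $F$ of $N_p$-th roots of unity. By Theorem \ref{thm:congruence} (2) and \eqref{eq:galois}, every $\sigma$ fixing $F$ fixes $u$. So the coefficients of $u$ lie in $F$.

Since $\bar U=U^{-1}$, the coefficients of $u^{-1}$ are the complex conjugates of those of $u$. The field $F$ has only one prime above $p$, whence $v(u)=v(u^{-1})$. The result now follows from \eqref{eq:sum}.
\end{proof}

\subsection{Square-free indices}
We again allow $p$ to be any prime. We first record a consequence for the exponent.

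\begin{prop}\label{prop:exponent}
If $p^2\mid N$, then $p^2\mid n$.
\end{prop}

\begin{proof}
We know that $p\mid n$. Assume that $v(n)=1$.

Suppose that $p$ is odd. In the notation of Section \ref{subsec:small}, Fourier inversion gives
\[
x(\pi)=\sum_{b=0}^{p-1}c_b\,w^{bN/p},\qquad
c_b=\frac1{2p}\sum_{a\in\mathbb F_p}(2-\zeta^a-\zeta^{-a})\,\zeta^{-ba^2}.
\]
Here $c_0=1$. For $b\ne0$, completing the square shows that $2pc_b$ is divisible by a quadratic Gauss sum, so $v(c_b)\ge-1/2$. Since $p$ divides $N/p$, Proposition \ref{prop:gain} gives $v(w^{bN/p})>-1/2$. Hence $v(x(\pi))>-1$. By Lemma \ref{lem:rational} we get $x(\pi)\in K$, contradicting Proposition \ref{prop:norm}.

Suppose that $p=2$. Put $m=N/2$, which is even, and $u=w^m$. The values $\chi_j(u)=\theta_j^m$ are $\pm1$. As in Lemma \ref{lem:rational}, we see that $u\in K[1/2]$. Since $R^2=n^2R\in2K$, Lemma \ref{lem:frob} shows that the entries of $A_m(R)$ lie in $\fm$. These entries are $n^2u_iu_j$, where $u=\sum_iu_iX_i$. So $v(u)>-1$, and $u\in K$.

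Now $\langle u,u\rangle=1$, so $u=\pm X_k$ for some $k$. Lemma \ref{lem:L} (1) gives $\langle u,L\rangle=\langle u,L'\rangle=1$, and then Lemma \ref{lem:L} (2) gives $u=1$. This means $T^{N/2}=1$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:II}
Suppose that $p$ divides $\gcd(m,n)$. If $p=2$, suppose in addition that $4\nmid\gcd(m,n)$. Then $p$ divides $\nu_m(H)$.
\end{theorem}

\begin{proof}
Let $p$ be odd. By Theorem \ref{thm:I} we may assume $p\mid N$. Proposition \ref{prop:gain} and \eqref{eq:nu} give $v(\nu_m(H))>1/2$.

By \eqref{eq:nu} and Theorem \ref{thm:congruence} (2), the number $\nu_m(H)$ is fixed by $\sigma^2$ for every $\sigma$. So it lies in a compositum of quadratic fields. An odd prime has ramification index at most $2$ in such a field, because its inertia group is tame and hence cyclic. Therefore $v(\nu_m(H))\ge1$. This holds for every $v$ above $p$, as required.

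Let $p=2$. If $4\nmid n$, then $N_2\le2$ by Proposition \ref{prop:exponent}, and Theorem \ref{thm:I} applies. Otherwise $m=2m'$ with $m'$ odd. The module $H\otimes H$ is free of rank $n$, so Theorem \ref{thm:NS} (1) gives
\[
\nu_m(H)^2\equiv\nu_{m'}(H\otimes H)=n\,\nu_{m'}(H)\equiv0\pmod2 .
\]
The number $\nu_m(H)$ lies in the field of $m'$-th roots of unity, in which $2$ is unramified. Hence $2$ divides $\nu_m(H)$.
\end{proof}

Theorems \ref{thm:I} and \ref{thm:II} together prove Theorem \ref{thm:summary}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), apply Case (II) to each prime dividing $m$.

For (2), apply Case (II) when $p^2\nmid m$. When $p^2\mid m$ we have $N_p\mid m$, and Case (I) applies. Finally, $N\mid n$ follows from $N\mid n^3$ and Proposition \ref{prop:exponent}.
\end{proof}

\subsection{A remark and an example}

\begin{rem}\label{rem:open}
Our results leave Shimizu's question open at those primes $p$ for which $p^2\le m_p<N_p$. For odd $p$, Theorem \ref{thm:II} still gives one factor $p$ in this range. To obtain further factors by the same method, one would need a substitute for Lemma \ref{lem:socle} modulo higher powers of $p$. We do not have one.
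\end{rem}

The following example shows that Case (II) depends on $H$ being a Hopf algebra.

\begin{example}\label{ex:cyclic}
Let $p$ be odd, and let $\zeta$ be a primitive $p$-th root of unity. Consider the category of $\Z/p$-graded vector spaces with associator
\[
\omega(a,b,c)=\zeta^{a\lfloor(b+c)/p\rfloor},\qquad 0\le a,b,c<p.
\]
It is the representation category of a semisimple quasi-Hopf algebra of dimension $p$. By \cite[Proposition 7.1]{NS1} (see also \cite[Section 2]{Sh}), the simple object of degree $a$ has $p$-th indicator $\prod_k\omega(a,ka,a)=\zeta^{a^2}$. So the $p$-th indicator of the regular representation is the Gauss sum $\sum_a\zeta^{a^2}$. Its square is $\pm p$, and it is not divisible by $p$.

The center is pointed with group $\Z/p^2$. The element $x(\pi)$ is here $2-J-J^{-1}$, for an invertible object $J$ of order $p$. Thus Proposition \ref{prop:norm} fails; there is no second module $L'$ as in Lemma \ref{lem:L}.
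\end{example}

\end{document}
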